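# Orthogonal Knuth equivalence for primed words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orthogonal Sagan–Worley insertion sends a primed word to a pair of shifted tableaux, with diagonal primes stored in the recording tableau. Marberg conjectured that its fibers are the classes of an explicit Knuth-type relation, and that the generating moves act on recording tableaux by dual equivalence operators. This article proves both conjectures, along with a third one about the original algorithm of Sagan and Worley. The main tool is a lift from primed words to signed permutations that commutes with orthogonal insertion, although not with the original algorithm. The same lift extends both primed forms of shifted mixed insertion to all circled matrices, which answers another question of Marberg. We also derive a Littlewood–Richardson rule for Schur $Q$-functions that involves no powers of two.

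## 1 Introduction

This article concerns the insertion algorithms for primed words defined in [6, §5]. We first state our results, and then describe their context and their limits.

### 1.1 Outline

For $i\in\mathbb Z$ write $i'=i-\frac12$, so that $\lceil\cdot\rceil$ erases primes. A *primed word* is a finite sequence $a=a_1a_2\cdots a_n$ in the alphabet $\cdots<1'<1<2'<2<\cdots$.

The algorithm of Sagan [7] and Worley [11] assigns to $a$ two shifted tableaux $P^{\mathsf{Sp}}(a)$ and $Q^{\mathsf{Sp}}(a)$, of which only the first can have primes on the diagonal. Marberg's *orthogonal* variant gives tableaux $P^{\mathsf O}(a)$ and $Q^{\mathsf O}(a)$, of which only the second can. Section 2.3 reviews both maps.

The *orthogonal Knuth operators* $\mathsf{okn}_i$ of [6] are the following involutions on primed words.

- The operator $\mathsf{okn}_{-1}$ toggles the prime on $a_1$.
- If $\lceil a_1\rceil=\lceil a_2\rceil$ then $\mathsf{okn}_0$ toggles the prime on $a_2$. Otherwise it exchanges the first two numbers and leaves the primes in their positions.
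- For $i\ge1$, the operator $\mathsf{okn}_i$ applies to $a_ia_{i+1}a_{i+2}$ whichever of these moves is available:

$$
\begin{aligned}
ACB&\leftrightarrow CAB &&\text{when } \lceil A\rceil\le B\le \lceil C\rceil-\tfrac12,\\
YXZ&\leftrightarrow YZX &&\text{when } X+\tfrac12\le \lceil Y\rceil\le Z.
\end{aligned}\tag{1.1}
$$

The word is fixed if no move is available or if $i+2\notin[n]:=\{1,\dots,n\}$. Write $\sim$ for the equivalence relation that these operators generate. Let $\mathfrak d_i$ be the dual equivalence operators recalled in Section 2.2.

Our first theorem confirms Conjectures 5.10, 5.12, and 5.13 of [6].

**Theorem 1.1** (See Section 4.1). *The following hold for all primed words $a$ and $b$.*

(a) *For every $i\in\mathbb Z$, we have $P^{\mathsf O}(\mathsf{okn}_i(a))=P^{\mathsf O}(a)$ and $Q^{\mathsf O}(\mathsf{okn}_i(a))=\mathfrak d_i(Q^{\mathsf O}(a))$.*

(b) *We have $a\sim b$ if and only if $P^{\mathsf O}(a)=P^{\mathsf O}(b)$.*

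(c) *For every $i\geq1$, we have $Q^{\mathsf{Sp}}(\mathsf{okn}_i(a))=\mathfrak d_i(Q^{\mathsf{Sp}}(a))$.*

**Example 1.2.** Let $a=31'3'2$ and $b=\mathsf{okn}_1(a)=1'33'2$. Then

$$
P^{\mathsf O}(a)=P^{\mathsf O}(b)=\begin{matrix} &3& \\ 1&2&3\end{matrix}\,,\qquad
Q^{\mathsf O}(a)=\begin{matrix} &3'& \\ 1&2'&4'\end{matrix}\,,\qquad
Q^{\mathsf O}(b)=\begin{matrix} &3& \\ 1'&2&4'\end{matrix}\,.
$$

The last two tableaux are exchanged by $\mathfrak d_1$.

Our second theorem is about the orthogonal and symplectic forms of Haiman's shifted mixed insertion [3]. In [6] these are defined only for two-line arrays whose top row has no repeated entries. For such arrays, transposition turns them into the two forms of Sagan–Worley insertion. Marberg asks in [6, §5.5] for an extension to all arrays that keeps this symmetry.

**Theorem 1.3** (See Theorem 5.3). *Both forms of shifted mixed insertion extend to all primed compatible sequences $\phi$, by inserting the letters below each index as a hook word. For $\mathsf K\in\{\mathsf O,\mathsf{Sp}\}$ the extended maps satisfy*

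$$
P^{\mathsf K}_{\mathsf{HM}}(\phi)=Q^{\mathsf K}(\phi^\top)\qquad\text{and}\qquad Q^{\mathsf K}_{\mathsf{HM}}(\phi)=P^{\mathsf K}(\phi^\top).
$$

Finally, orthogonal insertion computes products of Schur $Q$-functions directly.

**Theorem 1.4** (See Section 4.2). *Let $\lambda,\mu,\nu$ be strict partitions. Fix any semistandard shifted tableau $U$ of shape $\lambda$ with no diagonal primes. The coefficient of $Q_\nu$ in $Q_\lambda Q_\mu$ is the number of semistandard shifted tableaux $T$ of shape $\nu/\mu$ that have no diagonal primes and satisfy $P^{\mathsf O}(\mathsf{row}(T))=U$.*

### 1.2 Motivation and earlier work

The fibers of $P^{\mathsf{Sp}}$ were described by Worley [11, Thm. 6.2.2]. In that algorithm, the prime on the first occurrence of a number stays with that number. Orthogonal insertion passes such primes from one number to another whenever a bumping path meets the diagonal. The content of Theorem 1.1 is that Knuth moves do not affect the primes that this process leaves in the insertion tableau.

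For words with no repeated numbers, Theorem 1.1 is due to Marberg [6, Cor. 5.15], who obtains it from his theorem on primed involution words. He suggests treating general words by first proving part (c) and then adapting the case analysis behind that theorem. We show instead that the general case follows from the case already known. When two letters with the same underlying number meet on the diagonal, the algorithm applies a special rule. After a suitable standardization, this rule is exactly the one that orthogonal insertion uses for distinct numbers.

Standardization of shifted words and tableaux is classical [3, 7, 11]. The special role of the first occurrence of each number is developed by Gillespie, Levinson, and Purbhoo [2], and Lemma 3.1 is a signed form of their description of words by standardization and weight. Hook words appear in work of Kraśkiewicz [5] and Serrano [8]. The unshifted counterpart of Theorem 1.3 is due to Shimozono and White [9]. A jeu de taquin for ordinary shifted mixed insertion was recently given by Estupiñán-Salamanca and Pechenik [1]. Theorem 1.4 is deduced from the classical shifted Littlewood–Richardson rule.

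The larger goal proposed in [6] is a set-valued insertion algorithm for the $K$-theoretic Schur $Q$-functions of Ikeda and Naruse [4]. The present article falls short of that goal. It settles the conjectures and the extension problem in [6, §5], and its proofs depend on the main theorem of [6].

## 2 Preliminaries

This section fixes notation and states the results that we quote.

### 2.1 Primed words

A *signed permutation* is a primed word whose underlying numbers are $1,2,\dots,n$ in some order. A letter of a primed word is *initial* if no earlier letter has the same underlying number.

The *standardization* $\mathsf{std}(a)$ is the permutation that ranks the letters of $a$ in increasing order. Ties are broken from left to right among unprimed letters and from right to left among primed letters. Equivalently,

$$
\mathsf{std}(a)_i<\mathsf{std}(a)_j\iff \lceil a_i\rceil\le a_j\qquad\text{for all } i<j. \tag{2.1}
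$$

Toggling the prime on an initial letter does not change $\mathsf{std}(a)$.

A *primed compatible sequence* is a two-line array

$$
\phi=\begin{bmatrix} i_1&\cdots&i_n\\ a_1&\cdots&a_n\end{bmatrix}
$$

with positive entries, primes only in the bottom row, and columns in weakly increasing lexicographic order, such that no column containing a prime is repeated. The top row is its *index* and the bottom row is its *value*. These arrays encode the circled matrices of [7]. A word is treated as an array with index $1,2,\dots,n$.

The *transpose* $\phi^\top$ is obtained by exchanging the two numbers in each column, keeping any prime in the bottom row, and then sorting the columns.

### 2.2 Tableaux

The shifted diagram of a strict partition $\lambda$ consists of the boxes $(r,c)$ with $1\le r\le\ell(\lambda)$ and $r\le c<r+\lambda_r$. We draw row $1$ at the bottom. The *diagonal* boxes are those with $r=c$.

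A filling of a shifted diagram, or of a skew shifted diagram, is *semistandard* if

- its rows and columns weakly increase,
- no row repeats a primed letter, and
- no column repeats an unprimed letter.

We allow nonpositive entries. A semistandard tableau is *standard* if its underlying numbers are $1,\dots,n$.

The word $\mathsf{row}(T)$ lists the rows from top to bottom, each from left to right. The word $\mathsf{col}(T)$ lists the columns from left to right, each from top to bottom.

A box is *free* if it contributes an initial letter to $\mathsf{row}(T)$. In a semistandard tableau, the underlying numbers on the diagonal strictly increase, so every diagonal box is free. Let $\mathsf{unprime}_{\mathrm{diag}}$ and $\mathsf{unprime}_{\mathrm{free}}$ erase the primes in the diagonal boxes and in the free boxes, respectively.

We now recall the operators $\mathfrak d_i$ from [6, §3.5]. Let $T$ be standard with $n$ boxes, and let $\square_j$ be the box with underlying number $j$.

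To form the word $\mathsf{shword}(T)$, take $k=n,n-1,\dots,1$ in turn. List the primed entries of column $k$ in increasing order, followed by the unprimed entries of row $k$ in increasing order. Then erase all primes.

The tableau $\mathfrak s_j(T)$ is defined as follows.

- If $\square_j$ and $\square_{j+1}$ share no row or column, exchange their numbers and leave the primes in place.
- Otherwise, toggle the prime in each of these two boxes that is off the diagonal. If $\square_{j-1}$ and $\square_{j+1}$, or $\square_j$ and $\square_{j+2}$, are both diagonal, then also exchange the primes of those two diagonal boxes.

The operators $\mathfrak d_{-1}$ and $\mathfrak d_0$ toggle the primes in $\square_1$ and $\square_2$, respectively. For $i\in[n-2]$, consider which of $i,i+1,i+2$ lies between the other two in $\mathsf{shword}(T)$. Then $\mathfrak d_i(T)$ is $\mathfrak s_{i+1}(T)$, $T$, or $\mathfrak s_i(T)$, respectively. When $i+2\notin[n]$ we set $\mathfrak d_i(T)=T$.

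For $i\ge0$, the operator $\mathfrak d_i$ commutes with $\mathsf{unprime}_{\mathrm{diag}}$ [6, §3.5].

### 2.3 Sagan–Worley insertion

**Definition 2.1** ([6, Def. 5.1]). Let $T$ be a semistandard shifted tableau with no diagonal primes. To construct $T\leftarrow u$, start by inserting the letter $u$ into row $1$, and proceed as follows.

1. A letter $u$ entering a row bumps the first entry $v$ with $u<\lceil v\rceil$. A letter $u$ entering a column bumps the lowest entry $v$ with $\lceil u\rceil\le v$.
2. If $v$ is off the diagonal, then $u$ takes its place. The letter $v$ enters the next row if it was bumped during row insertion, and the next column otherwise.
3. If $v$ is on the diagonal and $\lceil u\rceil=v$, then the box is unchanged and $v$ enters the next column.
4. If $v$ is on the diagonal and $\lceil u\rceil\neq v$, then $\lceil u\rceil$ takes its place. The next column receives $v'$ if $u$ is primed, and $v$ if not.
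5. If nothing is bumped, then $u$ is placed in a new box at the end of the row or column. Its prime is erased if this box is diagonal.

The insertion has *column type* if it ends in a column or if a prime is erased in step 5.

For a word or a primed compatible sequence $\phi$, the tableau $P^{\mathsf O}(\phi)$ is obtained by inserting the letters of the value in order, starting from the empty tableau. The tableau $Q^{\mathsf O}(\phi)$ records the index $i_j$ in the box created by $a_j$, with a prime when that insertion has column type.

The original algorithm $\phi\mapsto(P^{\mathsf{Sp}}(\phi),Q^{\mathsf{Sp}}(\phi))$ allows diagonal primes in the insertion tableau and differs in three places.

- Step 3 applies when $\lceil u\rceil=\lceil v\rceil$, and passes on the letter $\lceil v\rceil$.
- In step 4, both letters keep their own primes.
- In step 5, no prime is erased.

We use the following two results of Marberg.

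**Theorem 2.2** ([6, Cor. 5.15, and Cor. 3.26 with Prop. 5.4]). *Parts (a) and (b) of Theorem 1.1 hold for signed permutations. Moreover, $P^{\mathsf O}(\mathsf{row}(T))=\mathsf{unprime}_{\mathrm{diag}}(T)$ for every standard shifted tableau $T$.*

**Proposition 2.3** ([6, Prop. 5.6]). *Let $\phi$ have value $a$. Then $P^{\mathsf O}(\phi)$ and $P^{\mathsf{Sp}}(\phi)$ are semistandard, and the following hold.*

(a) *We have $\mathsf{unprime}_{\mathrm{free}}(P^{\mathsf O}(\phi))=\mathsf{unprime}_{\mathrm{free}}(P^{\mathsf{Sp}}(\phi))$ and $\mathsf{unprime}_{\mathrm{diag}}(Q^{\mathsf O}(\phi))=Q^{\mathsf{Sp}}(\phi)$.*

(b) *The free box of $P^{\mathsf{Sp}}(\phi)$ with underlying number $k$ is primed exactly when the first occurrence of $k$ in $a$ is primed.*

(c) *An off-diagonal free box of $P^{\mathsf O}(\phi)$ with underlying number $k$ is primed exactly when the first occurrence of $\tau(k)$ in $a$ is primed.*

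Here $\tau$ is a permutation of the numbers occurring in $a$. It is the product, in order of occurrence, of the transpositions $(\lceil u\rceil,v)$ over all uses of step 4.

## 3 Lifting to signed permutations

**Definition.** The *lift* of a primed word $a$ is the signed permutation $\mathsf{lift}(a)$ formed from $\mathsf{std}(a)$ by priming the positions that hold primed initial letters of $a$.

For example, $\mathsf{lift}(31'3'2)=41'32$. This section shows that lifting commutes with the orthogonal Knuth operators and with orthogonal insertion.

### 3.1 Lifts of words and tableaux

The *content* of a word of length $n$ is the weakly increasing map $f:[n]\to\mathbb Z$ that lists its underlying numbers. The nonempty fibers of $f$ are intervals, which we call *blocks*.

A number $k\in[n-1]$ is a *fall* of a signed permutation $b$ if $k+1$ appears to the left of $k$, ignoring primes. We call $b$ *admissible* for $f$ if each block $[p,q]$ contains a number $m$, called its *pivot*, such that

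- the falls of $b$ in $[p,q-1]$ are exactly $p,\dots,m-1$, and
- no element of $[p,q]\setminus\{m\}$ is primed in $b$.

In this case, the *image* of $k\in[p,q]$ is $f(k)'$ when $k<m$ and $f(k)$ when $k>m$. The image of the pivot is $f(m)$, with a prime exactly when $m$ is primed in $b$. Let $f(b)$ be the word obtained by replacing each letter of $b$ by its image.

**Lemma 3.1.** *The map $\mathsf{lift}$ is a bijection from the primed words of content $f$ to the signed permutations that are admissible for $f$. Its inverse is $b\mapsto f(b)$. It takes initial letters to pivots.*

*Proof.* Consider the letters of $a$ with a given underlying number. Suppose they standardize to $[p,q]$, with the initial one becoming $m$. From left to right, the other primed letters become $m-1,m-2,\dots,p$, and the other unprimed letters become $m+1,m+2,\dots,q$. Hence $\mathsf{lift}(a)$ is admissible and its image is $a$.

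Conversely, suppose $b$ is admissible. Then $m,m-1,\dots,p$ and $m,m+1,\dots,q$ are subwords of $b$, ignoring primes. The pivot is therefore the first letter of its block, and the description just given shows that $\mathsf{lift}(f(b))=b$. ∎

**Lemma 3.2.** *We have $\mathsf{lift}(\mathsf{okn}_i(a))=\mathsf{okn}_i(\mathsf{lift}(a))$ for all primed words $a$ and all $i\in\mathbb Z$.*

*Proof.* We may assume that $i+2\in[n]$. The case $i=-1$ holds because $a_1$ is initial.

Let $i=0$. If $\lceil a_1\rceil\ne\lceil a_2\rceil$, then both letters are initial before and after the move. Their primes do not affect the standardization, and the claim follows.

Suppose instead that $\lceil a_1\rceil=\lceil a_2\rceil$. Then $\mathsf{std}(a)$ begins with two consecutive numbers. They are in increasing order if $a_2$ is unprimed and in decreasing order otherwise. Toggling the prime on $a_2$ exchanges them and changes no other entry. In the lift, the first position keeps its prime and the second stays unprimed. This is the action of $\mathsf{okn}_0$.

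Now let $i\ge1$. By (2.1), the inequalities in (1.1) say that $A<B<C$, or that $X<Y<Z$, after standardization. Thus a move is available in $a$ exactly when the same move is available in $\mathsf{lift}(a)$. The two letters exchanged are adjacent and unequal, so exchanging them commutes with standardization.

It remains to see that the move does not change which letters are initial. In the first move we have $\lceil A\rceil<\lceil C\rceil$. In the second we have $\lceil X\rceil\le\lceil Y\rceil\le\lceil Z\rceil$. If $\lceil X\rceil=\lceil Z\rceil$, then the earlier letter $Y$ has the same underlying number, so neither $X$ nor $Z$ is initial. ∎

For a possibly skew shifted tableau $T$, let $\mathsf{lift}(T)$ be the tableau of the same shape whose row word is $\mathsf{lift}(\mathsf{row}(T))$. Applying (2.1) to adjacent boxes shows that $T$ is semistandard if and only if $\mathsf{lift}(T)$ is standard. In particular, toggling the prime in a free box preserves semistandardness. A semistandard tableau and its lift have the same diagonal primes, since diagonal boxes are free.

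### 3.2 Lifting one insertion

We need an elementary fact about an increasing shifted tableau with distinct underlying numbers. If $k$ and $k+1$ both occur in it, then

$$
k+1\text{ is in a higher row than }k\iff k+1\text{ is in the same column as } k \text{ or an earlier one.}\tag{3.1}
$$

To see this, note that $k+1$ cannot be weakly below and weakly left of $k$. It also cannot be strictly above and strictly right of $k$. If it were, the box in the row of $k$ and the column of $k+1$ would hold a number strictly between them.

By (3.1), the row and column words of a standard shifted tableau have the same falls.

**Lemma 3.3.** *Let $T$ be a semistandard shifted tableau with no diagonal primes, and let $x$ be a letter. Write*

$$
\mathsf{lift}(\mathsf{row}(T)\,x)=\mathsf{row}(\tilde T)\,\tilde x,
$$

*where $\tilde T$ has the shape of $T$. Then $\tilde T\leftarrow\tilde x=\mathsf{lift}(T\leftarrow x)$, and one of these two insertions has column type if and only if the other does.*

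*Proof.* Let $f$ be the content of $\mathsf{row}(T)\,x$. We follow the insertion of $\tilde x$ into $\tilde T$. Its letters have distinct underlying numbers, so we compare them without regard to primes.

As in ordinary Sagan–Worley insertion, every intermediate tableau is increasing. Column insertion never reaches the diagonal, because a letter bumped from box $(r,c)$ lands in column $c+1$ in a row of index at most $r$.

A *state* consists of an intermediate tableau $S$, a letter $u$, and the row or column that $u$ is about to enter. We attach a signed permutation to each state.

- If $u$ is entering row $r$, place $u$ in $\mathsf{row}(S)$ just after the rows of index at least $r$.
- If $u$ is entering column $c$, place $u$ in $\mathsf{col}(S)$ just after the columns of index less than $c$.

We claim that the word of every state is admissible for $f$, and that replacing all letters by their images gives the corresponding state of $T\leftarrow x$. This is true at the start by Lemma 3.1.

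Assume that the claim holds for some state. In its word, $u$ comes after the row it is entering, or before the column it is entering. By (2.1), the comparisons in step 1 of Definition 2.1 then have the same outcomes in the two insertions. Hence they bump the same box or create the same box. There are three cases.

*Case 1: an off-diagonal entry is bumped.* The word changes by one step of Schensted row or column insertion. This is an ordinary Knuth equivalence of the underlying permutations, so it preserves all falls. Each letter keeps its prime. Every letter therefore keeps its image, and the claim holds for the next state.

*Case 2: a box is created.* Before any prime is erased, the word of the state is the row word or the column word of the resulting tableau. These two words have the same falls. If the new box is off the diagonal, the lemma follows from Lemma 3.1.

If the new box is diagonal, then it forms a new top row. In this event $u$ is the first letter of the word, and so is a pivot. Thus $u$ is primed exactly when its image is. Either both insertions erase a prime or neither does, and the lemma follows again.

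*Case 3: the diagonal entry $v=S_{rr}$ is bumped.* Here $u<v$ and $v$ is unprimed. The following properties hold:

(i) Entries in rows of index at least $r$ are at least $v$. Entries in rows of index greater than $r$ are at least $v+2$.

(ii) Apart from $v$, entries in columns of index at most $r$ are less than $u$. Entries in columns of index less than $r$ are less than $u-1$.

Property (i) holds because $S$ is increasing. Property (ii) is vacuous if $r=1$. If $r>1$, then $u$ was bumped from an off-diagonal box of row $r-1$ by a smaller letter. Hence $S_{r-1,r-1}<S_{r-1,r}<u$, which gives (ii).

Ignoring primes, the words before and after this step are

$$
(\text{rows}>r)\;v\;(\text{rest of row }r)\;u\;(\text{rows}<r)
$$

and

$$
(\text{columns}<r)\;u\;(\text{rest of column }r)\;v\;(\text{columns}>r).
$$

We compare their falls.

- If neither $k$ nor $k+1$ belongs to $\{u,v\}$, then (3.1) shows that $k$ is a fall of both words or of neither.
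- The number $u-1$, if present, lies in a row below $r$ and in a column of index at least $r$. It is a fall of both words.
- The number $v+1$, if present, lies in a row of index at most $r$ and in a column after $r$. So $v$ is a fall of neither word.
- If $v>u+1$, then $u+1$ and $v-1$ lie in rows below $r$ and in columns after $r$. So $u$ is a fall of neither word, and $v-1$ is a fall of both.
- If $v=u+1$, then $u$ is a fall of the first word but not of the second.

In the first word, $v-1$ is always a fall and $v$ never is. Therefore $v$ is a pivot, and its image is $f(v)$.

Suppose that $f(u)<f(v)$. Then $u$ is also a pivot: the number $u-1$ is a fall if it is present, and $u$ is either not a fall or the largest element of its block. No fall within a block changes, so the pivots stay the same. The insertion only moves the prime on the pivot $u$, if there is one, to the pivot $v$. The new word is thus admissible, and on images the step performed is step 4 of Definition 2.1.

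Suppose instead that $f(u)=f(v)$. Then $u$ is smaller than the pivot of its block. It is therefore unprimed, has image $f(v)'$, and is a fall. By the list above, $v=u+1$. The second word has lost the fall $u$ and no other, so it is admissible with $u$ as the new pivot. Both $u$ and $v$ now have image $f(v)$, and no other image changes. On images, the diagonal box is unchanged and $f(v)$ enters the next column. This is step 3 of Definition 2.1. ∎

### 3.3 Lifting the full algorithm

**Theorem 3.4.** *Every primed word $a$ satisfies*

$$
P^{\mathsf O}(\mathsf{lift}(a))=\mathsf{lift}(P^{\mathsf O}(a))\qquad\text{and}\qquad Q^{\mathsf O}(\mathsf{lift}(a))=Q^{\mathsf O}(a).
$$

*Proof.* We use induction on the length $n$ of $a$, the case $n=0$ being trivial. Put

$$
b=\mathsf{lift}(a),\qquad T=P^{\mathsf O}(a_1\cdots a_{n-1}),\qquad \tilde T=P^{\mathsf O}(b_1\cdots b_{n-1}).
$$

The word $b_1\cdots b_{n-1}$ is obtained from $\mathsf{lift}(a_1\cdots a_{n-1})$ by the increasing relabeling that skips $\lceil b_n\rceil$. By induction, $\tilde T$ is obtained from $\mathsf{lift}(T)$ in the same way, and the two recording tableaux agree so far.

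By (2.1), the last letter of the lift of a word depends only on that word's content and last letter. The words $a$ and $\mathsf{row}(T)\,a_n$ agree in both respects. Hence

$$
\mathsf{lift}(\mathsf{row}(T)\,a_n)=\mathsf{row}(\tilde T)\,b_n,
$$

and Lemma 3.3 completes the induction. ∎

**Remark 3.5.** The theorem fails for the original algorithm. The word $a=1'1'$ has lift $2'1$. The single row of $P^{\mathsf{Sp}}(2'1)$ is $1\,2'$, while the single row of $\mathsf{lift}(P^{\mathsf{Sp}}(a))$ is $1'\,2$.

**Corollary 3.6.** *If $T$ is a semistandard shifted tableau of straight shape, then $P^{\mathsf O}(\mathsf{row}(T))=\mathsf{unprime}_{\mathrm{diag}}(T)$.*

*Proof.* The two sides have the same content. By Theorems 2.2 and 3.4, both have lift $\mathsf{unprime}_{\mathrm{diag}}(\mathsf{lift}(T))$. They are therefore equal by Lemma 3.1. ∎

## 4 Proofs of the theorems on Sagan–Worley insertion

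### 4.1 Proof of Theorem 1.1

(a) Lemma 3.2 and Theorems 2.2 and 3.4 give

$$
\mathsf{lift}(P^{\mathsf O}(\mathsf{okn}_i(a)))=P^{\mathsf O}(\mathsf{okn}_i(\mathsf{lift}(a)))=P^{\mathsf O}(\mathsf{lift}(a))=\mathsf{lift}(P^{\mathsf O}(a)).
$$

The operator $\mathsf{okn}_i$ preserves content, so Lemma 3.1 implies that $P^{\mathsf O}(\mathsf{okn}_i(a))=P^{\mathsf O}(a)$. The same results give

$$
Q^{\mathsf O}(\mathsf{okn}_i(a))=Q^{\mathsf O}(\mathsf{okn}_i(\mathsf{lift}(a)))=\mathfrak d_i(Q^{\mathsf O}(\mathsf{lift}(a)))=\mathfrak d_i(Q^{\mathsf O}(a)).
$$

(b) Equivalent words have the same insertion tableau by (a).

Conversely, suppose that $P^{\mathsf O}(a)=P^{\mathsf O}(b)$. Then $a$ and $b$ have the same content, and their lifts have the same insertion tableau by Theorem 3.4. By Theorem 2.2, some composition $\kappa$ of orthogonal Knuth operators sends $\mathsf{lift}(a)$ to $\mathsf{lift}(b)$. Lemma 3.2 gives $\mathsf{lift}(\kappa(a))=\mathsf{lift}(b)$, so $\kappa(a)=b$ by Lemma 3.1.

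(c) Apply $\mathsf{unprime}_{\mathrm{diag}}$ to the second identity in (a), and use Proposition 2.3(a). This last deduction is [6, Prop. 5.14]. ∎

Combining the theorem with Corollary 3.6 gives a set of representatives for the equivalence classes.

**Corollary 4.1.** *Each $\sim$-class contains the row word of exactly one semistandard shifted tableau of straight shape with no diagonal primes.*

### 4.2 Proof of Theorem 1.4

We may assume that $\mu\subseteq\nu$. Let $f^\nu_{\lambda\mu}$ be the coefficient of $P_\nu$ in $P_\lambda P_\mu$. Since $Q_\lambda=2^{\ell(\lambda)}P_\lambda$, the coefficient of $Q_\nu$ in $Q_\lambda Q_\mu$ is

$$
2^{\ell(\lambda)+\ell(\mu)-\ell(\nu)}f^\nu_{\lambda\mu}.\tag{4.1}
$$

Let $\mathcal T$ be the set of semistandard shifted tableaux of shape $\nu/\mu$ with the same content as $U$, where diagonal primes are allowed. The shifted Littlewood–Richardson rule [7, 11] (see also [10, §8]) says that exactly $f^\nu_{\lambda\mu}$ elements $T\in\mathcal T$ have $P^{\mathsf{Sp}}(\mathsf{row}(T))=U$.

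Divide $\mathcal T$ into classes of tableaux that differ only by primes in free boxes. Within a class these primes may be chosen independently, and the row words all have the same standardization. For a signed permutation, primes do not affect which boxes are bumped. Theorem 3.4, applied to every prefix, therefore shows that the following are constant on each class:

- the tableau $\mathsf{unprime}_{\mathrm{free}}(P^{\mathsf O}(\mathsf{row}(T)))$, and
- the permutation $\tau$ in Proposition 2.3.

Call a class *good* if the first of these equals $\mathsf{unprime}_{\mathrm{free}}(U)$.

By Proposition 2.3(a) and (b), each good class has exactly one element with $P^{\mathsf{Sp}}(\mathsf{row}(T))=U$, and the other classes have none. So there are $f^\nu_{\lambda\mu}$ good classes.

By Proposition 2.3(c), within a good class the condition $P^{\mathsf O}(\mathsf{row}(T))=U$ fixes the prime in one free box of $T$ for each off-diagonal free box of $U$. The remaining $\ell(\lambda)$ free boxes of $T$ are unconstrained. Hence exactly $2^{\ell(\lambda)}f^\nu_{\lambda\mu}$ elements of $\mathcal T$ satisfy this condition.

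Finally, the $\ell(\nu)-\ell(\mu)$ diagonal boxes of $T$ lie in the rows above row $\ell(\mu)$. These rows form a translate of a tableau of straight shape, and its row word is a prefix of $\mathsf{row}(T)$. By Corollary 3.6, inserting this prefix gives a tableau that does not depend on the diagonal primes of $T$. The same is then true of $P^{\mathsf O}(\mathsf{row}(T))$. Forbidding diagonal primes therefore divides our count by $2^{\ell(\nu)-\ell(\mu)}$, which gives (4.1). ∎

**Example 4.2.** Take $\lambda=(2)$ and $\mu=(1)$, and let $U$ have the single row $1\,2$. For $\nu=(3)$ the tableaux counted have row words $12$ and $1'2$. For $\nu=(2,1)$ the only one has row word $21$. Thus $Q_{(2)}Q_{(1)}=2Q_{(3)}+Q_{(2,1)}$.

## 5 Mixed insertion

### 5.1 Mixed insertion of words

We recall orthogonal mixed insertion from [6, Def. 5.17]. During the algorithm every entry carries a sign. A letter $a_j$ enters row $1$ as $\lceil a_j\rceil$, with sign $-$ if $a_j$ is primed and sign $+$ otherwise. An inserted letter bumps the first strictly larger entry of its row or column, and is placed at the end if there is none.

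- An entry bumped from an off-diagonal box enters the next row if it is unprimed, and the next column if it is primed. It takes the sign of the letter that bumped it, and the box keeps its old sign.
- An entry bumped from the diagonal becomes primed and enters the next column. Both letters keep their own signs.

The tableau $P^{\mathsf O}_{\mathsf{HM}}(a)$ is the final tableau, with a prime added in each diagonal box of sign $-$ and with all signs then erased. The tableau $Q^{\mathsf O}_{\mathsf{HM}}(a)$ records the order in which boxes are created. Its entry is primed when the box is off the diagonal and is created with sign $-$.

For every word $a$ with positive letters, [6, Thm. 5.21] states that

$$
P^{\mathsf O}_{\mathsf{HM}}(a)=Q^{\mathsf O}(a^\top)\qquad\text{and}\qquad Q^{\mathsf O}_{\mathsf{HM}}(a)=P^{\mathsf O}(a^\top).\tag{5.1}
$$

That theorem gives the same identities, and their symplectic analogues, for all arrays with strictly increasing index.

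### 5.2 Extension to all compatible sequences

Let $\phi$ be a primed compatible sequence. Suppose the letters below the index $i$ are $c_1\le c_2\le\cdots\le c_k$. Let $h_i$ be the word consisting of

1. the primed letters among $c_2,\dots,c_k$, in decreasing order and with their primes erased, followed by
2. the letter $c_1$, with its prime if it has one, followed by
3. the unprimed letters among $c_2,\dots,c_k$, in weakly increasing order.

The underlying numbers of $h_i$ strictly decrease and then weakly increase, so we call it a *hook word*. If the index $i$ does not occur, then $h_i$ is empty. Set $\mathsf{hook}(\phi)=h_1h_2h_3\cdots$. For example,

$$
\phi=\begin{bmatrix}1&1&1&1&2&2\\ 1'&2'&2&3'&1&3'\end{bmatrix}\qquad\text{has}\qquad \mathsf{hook}(\phi)=3\,2\,1'\,2\;\,3\,1.
$$

For a primed compatible sequence $\psi$, let $\mathsf{lift}(\psi)$ be the array obtained by lifting its value. By (2.1), the lifted letters increase below each index, so this is again a primed compatible sequence.

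**Lemma 5.1.** *We have $\mathsf{hook}(\phi)^\top=\mathsf{lift}(\phi^\top)$.*

*Proof.* Consider the letters with underlying number $i$ in the value of $\phi^\top$. From left to right, they lie below the indices $\lceil c_1\rceil,\dots,\lceil c_k\rceil$, and they are primed exactly when $c_1,\dots,c_k$ are.

Standardization numbers the noninitial primed ones from right to left, then the initial one, and then the noninitial unprimed ones from left to right. Only the initial one can keep a prime in the lift. Reading the indices in the order of the lifted values, with the primes carried along, therefore produces $h_i$. Doing this for each $i$ in turn shows that $\mathsf{lift}(\phi^\top)^\top=\mathsf{hook}(\phi)$. ∎

Let $f:[n]\to\mathbb Z$ list the index of $\phi$. This is also the content of the value of $\phi^\top$. Combining (5.1), Lemma 5.1, and Theorem 3.4 gives

$$
P^{\mathsf O}_{\mathsf{HM}}(\mathsf{hook}(\phi))=Q^{\mathsf O}(\phi^\top)\qquad\text{and}\qquad Q^{\mathsf O}_{\mathsf{HM}}(\mathsf{hook}(\phi))=\mathsf{lift}(P^{\mathsf O}(\phi^\top)).\tag{5.2}
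$$

In particular, the row word of $Q^{\mathsf O}_{\mathsf{HM}}(\mathsf{hook}(\phi))$ is admissible for $f$. The following definition therefore makes sense.

**Definition 5.2.** Let $\phi$ be any primed compatible sequence.

- Set $P^{\mathsf O}_{\mathsf{HM}}(\phi)=P^{\mathsf O}_{\mathsf{HM}}(\mathsf{hook}(\phi))$.
- Form $Q^{\mathsf O}_{\mathsf{HM}}(\phi)$ from $Q^{\mathsf O}_{\mathsf{HM}}(\mathsf{hook}(\phi))$ by replacing each entry by its image under $f$, as in Section 3.1.
- Set $P^{\mathsf{Sp}}_{\mathsf{HM}}(\phi)=\mathsf{unprime}_{\mathrm{diag}}(P^{\mathsf O}_{\mathsf{HM}}(\phi))$.
- Form $Q^{\mathsf{Sp}}_{\mathsf{HM}}(\phi)$ from $\mathsf{unprime}_{\mathrm{free}}(Q^{\mathsf O}_{\mathsf{HM}}(\phi))$ by priming the free box containing $i$ whenever $h_i$ has a primed letter.

**Theorem 5.3.** *Let $\mathsf K\in\{\mathsf O,\mathsf{Sp}\}$. Every primed compatible sequence $\phi$ satisfies*

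$$
P^{\mathsf K}_{\mathsf{HM}}(\phi)=Q^{\mathsf K}(\phi^\top)\qquad\text{and}\qquad Q^{\mathsf K}_{\mathsf{HM}}(\phi)=P^{\mathsf K}(\phi^\top).
$$

*When the index of $\phi$ is strictly increasing, these tableaux are the ones defined in [6].*

*Proof.* For $\mathsf K=\mathsf O$, the identities follow from (5.2) and Lemma 3.1.

For $\mathsf K=\mathsf{Sp}$, observe that $h_i$ has a primed letter exactly when the first occurrence of $i$ in the value of $\phi^\top$ is primed. The identities then follow from the orthogonal case and Proposition 2.3(a) and (b).

The last assertion holds because the maps in [6] satisfy the same identities on their domain. ∎

Both forms of Sagan–Worley insertion are bijections from primed compatible sequences to pairs of semistandard shifted tableaux of equal shape with positive entries. Diagonal primes are forbidden in $P^{\mathsf O}$ and in $Q^{\mathsf{Sp}}$, and are unrestricted in the other tableau; see [6, Thm. 5.8] and [7, Thm. 8.1]. Since transposition is an involution, we obtain the following.

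**Corollary 5.4.** *The map $\phi\mapsto(P^{\mathsf K}_{\mathsf{HM}}(\phi),Q^{\mathsf K}_{\mathsf{HM}}(\phi))$ is a bijection from primed compatible sequences to pairs $(P,Q)$ of semistandard shifted tableaux of equal shape with positive entries, where $Q$ has no diagonal primes if $\mathsf K=\mathsf O$ and $P$ has none if $\mathsf K=\mathsf{Sp}$.*
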